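\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,graphicx}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\vvee}{\mathbin{\rotatebox[origin=c]{-90}{$\geqslant$}}}
\newcommand{\bigvvee}{\mathop{\scalebox{1.4}{\rotatebox[origin=c]{-90}{$\geqslant$}}}}
\newcommand{\seq}{\Rightarrow}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\Lam}{\Lambda}
\renewcommand{\phi}{\varphi}
\newcommand{\RRR}{\mathcal{R}}
\newcommand{\GS}{\mathsf{GS}}
\newcommand{\GT}{\mathsf{GT}}
\newcommand{\PLV}{\mathbf{CPL}(\vvee)}
\newcommand{\Inq}{\mathbf{InqB}_\vee}
\newcommand{\sig}{\operatorname{sig}}
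\newcommand{\dep}[1]{{=}(#1)}
\newcommand{\rl}[3]{\dfrac{#1}{#2}\,{\scriptstyle #3}}
\newcommand{\Lr}[1]{\mathsf{L}{#1}}
\newcommand{\Rr}[1]{\mathsf{R}{#1}}

\begin{document}

\title{A Shallow Sequent Calculus for Propositional Team Logic\\ and the Limits of the Subformula Property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We present a cutfree sequent calculus for propositional team logic with split disjunction, inquisitive disjunction and intuitionistic implication. It has ordinary sequents and finitely many schematic rules, and uses neither labels nor deep inference. Every nonclassical formula in a derivation is a subformula of the endsequent, possibly guarded by a single propositional variable. We prove that the guard cannot be dropped: no finite set of sound schematic rules, with or without cut, derives all valid sequents using only their subformulas and classical formulas. We also prove uniform Lyndon interpolation for sequents, and determine exactly which partitions of a sequent have interpolants.
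\end{abstract}

\section{Introduction}\label{sec:intro}

In \emph{team semantics} \cite{hodges}, a formula is evaluated on a set of valuations, called a \emph{team}. This is the semantics of \emph{dependence logic} \cite{vaananen,yv} and of \emph{inquisitive logic} \cite{cr,ciardelli}. It supports two disjunctions. A team satisfies the \emph{split disjunction} $\phi\vee\psi$ if it can be divided into a part satisfying $\phi$ and a part satisfying $\psi$. It satisfies the \emph{inquisitive disjunction} $\phi\vvee\psi$ if, as a whole, it satisfies one of the disjuncts. We write $\PLV$ for classical propositional logic extended with $\vvee$, and $\Inq$ for the further extension with intuitionistic implication.

The interaction of the two disjunctions makes it hard to find Gentzen-style calculi. For inquisitive logic without $\vee$ there are labelled calculi \cite{chenma,muller}, a multi-type display calculus \cite{frittella}, and Fjellstad's extension of $\mathsf{G3ip}$ by rules for atomic double negation and the split property \cite{fjellstad}. For logics with both disjunctions, two works are closest to ours. Anttila, Iemhoff and Yang \cite{aiy} give a calculus $\GT$ for $\PLV$ with cut elimination. It relies on two \emph{deep-inference} rules, which act on occurrences of $\vvee$ at any depth, and its derivations consist of subformulas of partial resolutions of the given formulas. They motivate deep inference by the failure of one natural shallow system, and leave open the treatment of implication, of dependence atoms, and of uniform interpolation. Barbero, Girlando, M\"uller and Yang \cite{bgmy} cover implication and dependence atoms with labelled calculi. Their treatment of $\vee$ assumes a finite set $\mathsf{P}$ of variables and uses a rule with $2^{|\mathsf{P}|}$ fresh labels.

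This leaves a basic question: does team logic have an ordinary sequent calculus, given by finitely many rule schemata, with the subformula property? We show that it does not, but that one variable per formula is enough to repair the failure.

First, we remove deep inference from the completeness and cut elimination theorems of \cite{aiy}, and extend them from $\PLV$ to $\Inq$ (Theorems \ref{thm:complete} and \ref{thm:sub}, Corollary \ref{cor:cut}). Our calculus $\GS$ has the same sequents as $\GT$, with the same meaning. Every nonclassical formula in a cutfree derivation is a subformula $\phi$ of the endsequent, or is $z\vee\phi$ or $z\land\phi$ for a variable $z$. For $\PLV$ the only additional formulas are disjunctions and conjunctions of at most three literals, and derivations of linear height suffice. For $\Inq$, the implication rules choose a classical formula, much as quantifier rules choose a term.

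Second, the guards are necessary (Theorem \ref{thm:nogo}). For every finite set of sound schemata there is an $m$ such that the distributive law
\begin{equation}\label{eq:Dm}
q\vee(p_1\vvee\dots\vvee p_m)\ \seq\ (q\vee p_1)\vvee\dots\vvee(q\vee p_m)\tag{$D_m$}
\end{equation}
has no derivation consisting of its subformulas and arbitrary classical formulas. Cut and eigenvariables are allowed, and the succedent comma may be read as either disjunction.

Third, we strengthen the sequent interpolation theorem of \cite{aiy}, which applies to $\PLV$ and to partitions whose first succedent part is classical. We construct uniform, polarity-preserving interpolants for $\Inq$, and replace the hypothesis by a necessary and sufficient condition (Theorem \ref{thm:int} and Corollary \ref{cor:int}). Uniform interpolation for formulas, without polarities, was known for many team logics \cite{dagostino,yang}.

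Several ideas are borrowed. Resolutions come from inquisitive logic \cite{ciardelli}, and the classical base and the reading of sequents come from \cite{aiy}. Naming subformulas by fresh variables goes back to Tseitin \cite{tseitin}; our names are one-sided, as in \cite{pg}, and Hudelmaier \cite{hudelmaier} used fresh variables in sequent rules for intuitionistic logic. In our left rule for $\vee$ they do the work of the fresh labels of \cite{bgmy}. Impossibility theorems for other logics and rule formats appear in \cite{lp,iemhoff}.

Section \ref{sec:prelim} contains the preliminaries. Section \ref{sec:system} defines $\GS$, and Section \ref{sec:complete} proves completeness and the guarded subformula property. Section \ref{sec:nogo} proves the impossibility theorem, and Section \ref{sec:int} treats interpolation. Section \ref{sec:dep} adds rules for dependence atoms, and Section \ref{sec:concl} lists what remains open.

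\section{Preliminaries}\label{sec:prelim}

\subsection{Syntax, Semantics, and Closure Properties}

\begin{definition}[Syntax]
Over an infinite set of variables, the \emph{classical} formulas $\alpha$ and the formulas $\phi$ of $\Inq$ are given by
\[
\alpha::=p\mid\bot\mid\neg\alpha\mid\alpha\land\alpha\mid\alpha\vee\alpha,
\qquad
\phi::=\alpha\mid\phi\land\phi\mid\phi\vee\phi\mid\phi\vvee\phi\mid\phi\to\phi.
\]
The formulas without $\to$ form $\PLV$.
\end{definition}

Thus any formula containing $\vvee$ or $\to$ counts as nonclassical. The letters $\alpha,\beta$ stand for classical formulas and $\Xi,\Lam$ for finite multisets of them. An empty disjunction is $\bot$, and an empty conjunction is $\neg\bot$.

\begin{definition}[Semantics]
A \emph{team} is a set $t$ of valuations of all the variables. We put
\begin{align*}
t&\models\alpha &&\text{iff every $v\in t$ satisfies $\alpha$ classically;}\\
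t&\models\phi\land\psi &&\text{iff $t\models\phi$ and $t\models\psi$;}\\
t&\models\phi\vee\psi &&\text{iff $t=s\cup u$ for some $s\models\phi$ and $u\models\psi$;}\\
t&\models\phi\vvee\psi &&\text{iff $t\models\phi$ or $t\models\psi$;}\\
t&\models\phi\to\psi &&\text{iff $s\models\phi$ implies $s\models\psi$ for all $s\subseteq t$.}
\end{align*}
\end{definition}

The first clause, \emph{flatness}, agrees with the next two on classical formulas. By induction, every formula holds in the empty team and is \emph{downward closed}, that is, preserved under taking subteams.

A \emph{sequent} $\Ga\seq\De$ is a pair of finite multisets of formulas. It is \emph{valid} if every team satisfying all of $\Ga$ satisfies $\bigvee\De$. For sequents of classical formulas this is classical validity.

\subsection{Resolutions and Normal Form}

The material here is standard \cite{ciardelli,aiy}; we include the short proofs.

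\begin{definition}[Resolutions]
Let $\RRR(\alpha)=\{\alpha\}$, let $\RRR(\phi\vvee\psi)=\RRR(\phi)\cup\RRR(\psi)$, and let
\begin{align*}
\RRR(\phi\circ\psi)&=\{\alpha\circ\beta\mid\alpha\in\RRR(\phi),\ \beta\in\RRR(\psi)\}\qquad(\circ\in\{\land,\vee\}),\\
\RRR(\phi\to\psi)&=\Big\{\textstyle\bigwedge_{\alpha\in\RRR(\phi)}(\neg\alpha\vee f(\alpha))\ \Big|\ f:\RRR(\phi)\to\RRR(\psi)\Big\}.
\end{align*}
For a multiset $\Ga$, the members of $\RRR(\Ga)$ arise by replacing each formula occurrence in $\Ga$ by one of its resolutions.
\end{definition}

\begin{proposition}[Normal form]\label{prop:nf}
$t\models\phi$ iff $t\models\alpha$ for some $\alpha\in\RRR(\phi)$.
\end{proposition}
\begin{proof}
By induction on $\phi$; only implication needs comment. By the induction hypothesis and downward closure, $t\models\phi\to\psi$ iff for each $\alpha\in\RRR(\phi)$ the team $\{v\in t\mid v\models\alpha\}$ satisfies some $f(\alpha)\in\RRR(\psi)$. This says that $t$ satisfies a resolution of $\phi\to\psi$.
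\end{proof}

In particular, whether $t\models\phi$ depends only on the restrictions of the members of $t$ to the variables of $\phi$.

\begin{theorem}[Resolution theorem]\label{thm:res}
$\Ga\seq\De$ is valid iff for each $\Xi\in\RRR(\Ga)$ there is a $\Lam\in\RRR(\De)$ such that $\Xi\seq\Lam$ is valid.
\end{theorem}
\begin{proof}
Sufficiency follows from Proposition \ref{prop:nf}. For necessity, the team of all valuations satisfying $\Xi$ satisfies $\Ga$, hence $\bigvee\De$, hence $\bigvee\Lam$ for some $\Lam\in\RRR(\De)$.
\end{proof}

\section{The System $\GS$}\label{sec:system}

In an antecedent formula $z\vee\phi$ or a succedent formula $z\land\phi$, where $z$ is a variable, we call $z$ the \emph{guard} and $\phi$ the \emph{body}. Any other formula is its own body.

\begin{definition}[The sequent calculus $\GS$]
The calculus consists of the following rules.
\begin{center}\small
\setlength{\tabcolsep}{5pt}
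\begin{tabular}{|cc|}
\hline
\multicolumn{2}{|c|}{\rule{0pt}{3ex}\emph{Classical rules}}\\[1ex]
$\Ga,p\seq p,\Lam\qquad\Ga,\bot\seq\Lam$ &
$\dfrac{\Ga\seq\alpha,\Lam}{\Ga,\neg\alpha\seq\Lam}\qquad\dfrac{\Ga,\alpha\seq\Lam}{\Ga\seq\neg\alpha,\Lam}$\\[3ex]
$\dfrac{\Ga,\alpha,\beta\seq\Lam}{\Ga,\alpha\land\beta\seq\Lam}\qquad\dfrac{\Ga,\alpha\seq\Lam\quad\Ga,\beta\seq\Lam}{\Ga,\alpha\vee\beta\seq\Lam}$ &
$\dfrac{\Ga\seq\alpha,\beta,\Lam}{\Ga\seq\alpha\vee\beta,\Lam}\qquad\dfrac{\Ga\seq\alpha,\Lam\quad\Ga\seq\beta,\Lam}{\Ga\seq\alpha\land\beta,\Lam}$\\[3ex]
\multicolumn{2}{|c|}{\emph{Guarded rules}}\\[1ex]
$\rl{\Ga,\ z\vee\phi,\ z\vee\psi\seq\De}{\Ga,\ z\vee(\phi\land\psi)\seq\De}{\Lr\land}$ &
$\rl{\Ga\seq z\land(\neg x\land\neg y),\ x\land\phi,\ y\land\psi,\ \De}{\Ga\seq z\land(\phi\land\psi),\ \De}{\Rr\land}$\\[3ex]
$\rl{\Ga,\ z\vee(\neg x\vee\neg y),\ x\vee\phi,\ y\vee\psi\seq\De}{\Ga,\ z\vee(\phi\vee\psi)\seq\De}{\Lr\vee}$ &
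$\rl{\Ga\seq z\land\phi,\ z\land\psi,\ \De}{\Ga\seq z\land(\phi\vee\psi),\ \De}{\Rr\vee}$\\[3ex]
$\rl{\Ga,\ z\vee\phi\seq\De\qquad\Ga,\ z\vee\psi\seq\De}{\Ga,\ z\vee(\phi\vvee\psi)\seq\De}{\Lr\vvee}$ &
$\rl{\Ga\seq z\land\phi_i,\ \De}{\Ga\seq z\land(\phi_1\vvee\phi_2),\ \De}{\Rr\vvee}$\\[3ex]
\multicolumn{2}{|c|}{$\rl{\Ga,\alpha\seq\phi\qquad\Ga,\ z\vee(\phi\to\psi),\ z\vee(\neg\alpha\vee\neg x),\ x\vee\psi\seq\De}{\Ga,\ z\vee(\phi\to\psi)\seq\De}{\Lr\to}$}\\[3ex]
$\rl{\Ga,\alpha,\phi\seq\psi\qquad\Ga\seq z\land\alpha,\ \De}{\Ga\seq z\land(\phi\to\psi),\ \De}{\Rr\to}$ &
$\rl{\Ga\seq\phi,\De\qquad\Pi,\phi\seq\Sigma}{\Ga,\Pi\seq\De,\Sigma}{\mathsf{Cut}}$\\[3ex]
\hline
\end{tabular}
\end{center}
In the guarded rules, the principal formula is nonclassical, $z$ is a variable, and $i\in\{1,2\}$. The \emph{eigenvariables} $x,y$ are distinct and occur neither in the conclusion nor in the \emph{witness} $\alpha$. Each guarded rule also has an unguarded version, obtained by erasing every ``$z\,\vee$'' and ``$z\,\land$''. We write $\GS^-$ for $\GS$ without $\mathsf{Cut}$.
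\end{definition}

The classical rules are those of $\mathsf{G3cp}$ \cite{ts}, with an arbitrary left context. The guarded rules put no restriction on either context. In the proofs we display only the guarded versions. For the unguarded ones, read $z$ as $\bot$ in left rules and as $\neg\bot$ in right rules.

An antecedent formula $x\vee\phi$ says that $\phi$ holds on the part of the team where $x$ is false. So $\Lr\vee$ gives names to the two parts of a split, and $\Rr\land$ is its Boolean dual. An implication quantifies over subteams, and the witness describes one of them.

\begin{example}
The following reduces a distributive law to two valid classical sequents. Here $\theta$ is $(p\vee r)\vvee(q\vee r)$.
\[
\rl{\rl{\rl{\neg x\vee\neg y,\ x\vee p,\ y\vee r\seq p\vee r}{\neg x\vee\neg y,\ x\vee p,\ y\vee r\seq\theta}{\Rr\vvee}\qquad
\rl{\neg x\vee\neg y,\ x\vee q,\ y\vee r\seq q\vee r}{\neg x\vee\neg y,\ x\vee q,\ y\vee r\seq\theta}{\Rr\vvee}}
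{\neg x\vee\neg y,\ x\vee(p\vvee q),\ y\vee r\seq\theta}{\Lr\vvee}}
{(p\vvee q)\vee r\seq\theta}{\Lr\vee}
\]
\end{example}

\begin{lemma}[Inversion]\label{lem:inv}
In any instance of $\Lr\land$, $\Rr\land$, $\Lr\vee$, $\Rr\vee$ or $\Lr\vvee$, the conclusion is valid iff all premises are.
\end{lemma}
\begin{proof}
We use Theorem \ref{thm:res}. For $\Lr\vvee$, note that $\RRR(z\vee(\phi\vvee\psi))=\RRR(z\vee\phi)\cup\RRR(z\vee\psi)$.

In each of the other rules, a resolution of the displayed formulas of the premise, or of the conclusion, amounts to a choice of $\alpha\in\RRR(\phi)$ and $\beta\in\RRR(\psi)$. Fix these and resolutions of the contexts. It suffices to show that the two resulting classical sequents are both valid or both invalid. For $\Lr\land$ and $\Rr\vee$ this is classical distributivity. For $\Lr\vee$ and $\Rr\land$ it follows from the equivalences
\begin{align*}
z\vee\alpha\vee\beta&\ \equiv\ \exists x\,\exists y\,\big[(z\vee\neg x\vee\neg y)\land(x\vee\alpha)\land(y\vee\beta)\big],\\
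z\land\alpha\land\beta&\ \equiv\ \forall x\,\forall y\,\big[(z\land\neg x\land\neg y)\vee(x\land\alpha)\vee(y\land\beta)\big]
\end{align*}
of quantified Boolean logic, since $x$ and $y$ occur in no resolution of a formula of the conclusion. In both equivalences one direction is immediate, and the other is obtained by giving $x,y$ the values of $\neg\alpha,\neg\beta$.
\end{proof}

\begin{theorem}[Soundness of $\GS$]\label{thm:sound}
Every sequent derivable in $\GS$ is valid.
\end{theorem}
\begin{proof}
The classical rules are sound for each resolution of $\Ga$, so Theorem \ref{thm:res} applies. In view of Lemma \ref{lem:inv}, four rules remain. In each case assume that the premises are valid.
\begin{itemize}
\item[-] $\Rr\vvee$: Use $z\land\phi_i\models z\land(\phi_1\vvee\phi_2)$.
\item[-] $\Lr\to$: Let $t$ satisfy $\Ga$ and $z\vee(\phi\to\psi)$, and put $s=\{v\in t\mid v\models\neg z\land\alpha\}$. The first premise gives $s\models\phi$. As $z$ is false throughout $s$, we also have $s\models\phi\to\psi$, so $s\models\psi$. Form $t'$ from $t$ by resetting $x$ to $0$ in the members of $s$ and to $1$ in the others. This does not affect formulas without $x$, and $t'$ satisfies $z\vee(\neg\alpha\vee\neg x)$ and $x\vee\psi$. By the second premise $t'\models\bigvee\De$, and so $t\models\bigvee\De$.
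\item[-] $\Rr\to$: Let $t\models\Ga$. By the second premise, $t=s\cup u$ with $s\models z\land\alpha$ and $u\models\bigvee\De$. Every subteam of $s$ satisfies $\Ga$ and $\alpha$, so $s\models\phi\to\psi$ by the first premise.
\item[-] $\mathsf{Cut}$: If $t\models\Ga,\Pi$, then $t=s\cup u$ with $s\models\phi$ and $u\models\bigvee\De$. Since $s\models\Pi$, we get $s\models\bigvee\Sigma$.\qedhere
\end{itemize}
\end{proof}

\section{Cut Elimination and the Guarded Subformula Property}\label{sec:complete}

\begin{theorem}[Cutfree completeness]\label{thm:complete}
Every valid sequent $S$ has a $\GS^-$-derivation, which can be found effectively and whose witnesses are resolutions of subformulas of $S$. If $S$ has $n$ symbols and does not contain $\to$, the derivation has height $O(n)$.
\end{theorem}
\begin{proof}
The \emph{weight} of a nonclassical member of a sequent is the length of its body. The weight of a sequent is the multiset of these numbers. We use the well-founded multiset ordering, in which replacing a number by finitely many smaller ones is a decrease. By induction on weight, we show that if $\Ga\seq\De$ is valid, then $\Pi,\Ga\seq\De$ is derivable for every finite multiset $\Pi$. Eigenvariables are always chosen to be new for $\Pi$ as well. A rule is used in its guarded version whenever the principal formula has a guard.

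Case 1: $\Ga$ and $\De$ are classical. Take a cutfree $\mathsf{G3cp}$-derivation and add $\Pi$ to every antecedent.

Case 2: $\Ga$ has a nonclassical member.

Case 2.1: The main connective of its body is $\land$, $\vee$ or $\vvee$. The premises of the corresponding left rule have smaller weight, and are valid by Lemma \ref{lem:inv}. Apply the induction hypothesis and the rule.

Case 2.2: $\Ga=\Ga',z\vee(\phi\to\psi)$. List $\RRR(\phi)$ as $\alpha_1,\dots,\alpha_r$, and take fresh variables $x_1,\dots,x_r$. Let $\Theta$ consist of the formulas
\[
z\vee(\neg\alpha_i\vee\neg x_i)\quad\text{and}\quad x_i\vee\psi\qquad(1\le i\le r).
\]
A team satisfying $\Theta$ satisfies $x_i\vee\beta_i$ for suitable $\beta_i\in\RRR(\psi)$. It therefore satisfies $z\vee\bigwedge_i(\neg\alpha_i\vee\beta_i)$, which is a resolution of $z\vee(\phi\to\psi)$. Hence $\Ga',\Theta\seq\De$ is valid, and it has smaller weight. The induction hypothesis, with $z\vee(\phi\to\psi)$ added to $\Pi$, yields a derivation of $\Pi,\Ga,\Theta\seq\De$. Each $\alpha_i\seq\phi$ is also valid and of smaller weight, so it is derivable with any additional antecedent. Now $r$ applications of $\Lr\to$ remove $\Theta$.

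Case 3: $\Ga$ is classical and $\De=z\land\chi,\De'$ with $\chi$ nonclassical. By Theorem \ref{thm:res} there is an $\alpha\in\RRR(\chi)$ such that $\Ga\seq z\land\alpha,\De'$ is valid.
\begin{itemize}
\item[-] If the main connective of $\chi$ is $\land$ or $\vee$, argue as in Case 2.1 with the right rule.
\item[-] If $\chi=\phi_1\vvee\phi_2$, then $\alpha\in\RRR(\phi_i)$ for some $i$. So $\Ga\seq z\land\phi_i,\De'$ is valid and of smaller weight, and $\Rr\vvee$ applies.
\item[-] If $\chi=\phi\to\psi$, then $\alpha,\phi\seq\psi$ is valid, because $\alpha\models\phi\to\psi$. Both this sequent and $\Ga\seq z\land\alpha,\De'$ have smaller weight, and $\Rr\to$ applies.
\end{itemize}

Validity is decidable by Theorem \ref{thm:res}, so all choices are effective. The bodies that are decomposed are subformulas of $S$, which gives the claim about witnesses. Without $\to$, each guarded step along a branch consumes a connective occurrence of $S$, copies no body, and adds a bounded number of symbols. After at most $n$ such steps we reach a classical sequent with $O(n)$ symbols, and each classical step removes a connective.
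\end{proof}

\begin{corollary}[Cut elimination]\label{cor:cut}
Every $\GS$-derivation can be effectively replaced by a $\GS^-$-derivation of the same sequent. Weakening, left contraction, and right contraction on classical formulas are admissible in $\GS^-$.
\end{corollary}
\begin{proof}
Combine Theorems \ref{thm:sound} and \ref{thm:complete}. The structural rules listed preserve validity.
\end{proof}

\begin{theorem}[Guarded subformula property]\label{thm:sub}
Let $\mathcal{D}$ be any $\GS^-$-derivation of $S$, and let $\mathsf{Sub}$ be the set of subformulas of $S$.
\begin{enumerate}
\item[(i)] Each nonclassical formula in $\mathcal{D}$ is in $\mathsf{Sub}$, or is an antecedent formula $z\vee\theta$ or a succedent formula $z\land\theta$, where $z$ is a variable and $\theta\in\mathsf{Sub}$.
\item[(ii)] If $S$ does not contain $\to$, each classical formula in $\mathcal{D}$ is in $\mathsf{Sub}$, is a member of $\mathsf{Sub}$ with a guard, or is a disjunction or conjunction of at most three literals.
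\end{enumerate}
\end{theorem}
\begin{proof}
Proceed upwards from the root. Suppose that a guarded rule decomposes a formula $\phi\circ\psi\in\mathsf{Sub}$, with or without a guard in front. It introduces $\phi$ or $\psi$, each with at most one guard on the appropriate side, together with classical formulas. Unless $\circ$ is $\to$, the latter are disjunctions or conjunctions of at most three literals.

By (i) for the conclusion, the only other possibility is that unguarded $\Lr\vee$ is applied to $z\vee\theta$ with $\theta\in\mathsf{Sub}$, or dually unguarded $\Rr\land$ to $z\land\theta$. This produces $\neg x\vee\neg y$, $x\vee z$ and $y\vee\theta$, or their duals, all of which have the required form. Finally, the classical rules introduce only immediate subformulas of classical formulas, and the class described in (ii) is closed under subformulas.
\end{proof}

\section{Failure of the Unguarded Subformula Property}\label{sec:nogo}

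We now show that the guarded formulas in Theorem \ref{thm:sub}(i) cannot be avoided by any other choice of shallow rules. We treat two readings of $\Ga\seq\De$. The \emph{split reading} $\Ga\models\bigvee\De$ is the one used so far. The \emph{inquisitive reading} is $\Ga\models\bigvvee\De$, where an empty succedent again means $\bot$.

\begin{definition}[Shallow calculi]
A \emph{term} is built from formula metavariables and $\bot$ using the connectives. A \emph{schema} has a conclusion and finitely many (possibly no) premises. Each of these is a sequent of terms and context metavariables, and no context metavariable is used both in an antecedent and in a succedent. An \emph{instance} assigns formulas and finite multisets to the metavariables, subject to any side conditions of the following kinds:
\begin{itemize}
\item[-] the value of a given subterm is a variable, or is classical, or is nonclassical;
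\item[-] the value of a given context metavariable consists of classical formulas;
\item[-] the value of a given metavariable is an eigenvariable: a variable that occurs neither in the conclusion nor in the values of certain other metavariables.
\end{itemize}
A schema is \emph{sound} if each instance with valid premises has a valid conclusion. A \emph{shallow calculus} is a finite set of sound schemata.
\end{definition}

The system $\GS$, including $\mathsf{Cut}$, is shallow. So is $\GT$ without its two deep rules. The premises of a schema may contain metavariables absent from its conclusion.

\begin{theorem}[No subformula property]\label{thm:nogo}
Fix either reading of sequents. Let $\mathsf{C}$ be a shallow calculus whose schemata have at most $k$ symbols each, and let $m\ge k+2$. Then every $\mathsf{C}$-derivation of the valid sequent \eqref{eq:Dm} contains a nonclassical formula that is not a subformula of \eqref{eq:Dm}.
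\end{theorem}

The idea is to insert an extra disjunct at the $j$th place of both long disjunctions in \eqref{eq:Dm}. This makes the sequent invalid. A single inference inspects too few places to notice the change for every $j$, so some inference of the derivation turns into an unsound instance of its schema.

Put $P_1=p_1$ and $E_1=q\vee p_1$, and let
\[
P_l=P_{l-1}\vvee p_l,\qquad E_l=E_{l-1}\vvee(q\vee p_l),\qquad F=q\vee P_m .
\]
Thus \eqref{eq:Dm} is $F\seq E_m$. Call a formula \emph{permitted} if it is classical or a subformula of \eqref{eq:Dm}. The nonclassical permitted formulas are $P_l$ and $E_l$ for $2\le l\le m$, which we give \emph{index} $l$, and $F$, which we give index $m$. Let
\[
a_i=\neg q\land\neg p_i\land\textstyle\bigwedge_{i'\ne i}p_{i'},\qquad\gamma=a_1\vee\dots\vee a_m .
\]
Write $A_i$, $U$ and $C$ for the sets of valuations satisfying $a_i$, $\gamma$ and $q$, respectively. Both $p_i$ and $q\vee p_i$ are false throughout $A_i$ and true throughout $U\setminus A_i$. Consequently, for nonclassical permitted $\theta$ of index $l$:
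\begin{enumerate}
\item[(1)] If $s\models\theta$, then $s$ is disjoint from some $A_i$ with $i\le l$.
\item[(2)] If $s\subseteq U$, or if $s\subseteq U\cup C$ and $\theta=F$, then $s\setminus A_i\models\theta$ for all $i\le l$.
\end{enumerate}

For $2\le j\le m$ define a map $h_j$ on permitted formulas. It fixes the classical ones, satisfies
\[
h_jP_j=P_j\vvee\gamma,\qquad h_jE_j=E_j\vvee\gamma,
\]
and commutes with the main connective of every other permitted formula. We apply it to multisets and sequents memberwise. By distributivity:
\begin{enumerate}
\item[(3)] $h_j$ fixes the formulas of index below $j$. For $l\ge j$ we have $h_jP_l\equiv P_l\vvee\gamma$ and $h_jE_l\equiv E_l\vvee\gamma$. Moreover $h_jF\equiv F\vvee(q\vee\gamma)$. In particular, $\theta\models h_j\theta$ always.
\end{enumerate}
Call a team \emph{critical} if it is contained in $U\cup C$ and meets each of $A_1,\dots,A_m,C$. By (1) and (3):
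\begin{enumerate}
\item[(4)] A critical team satisfies $h_jF$. It satisfies no nonclassical permitted $\theta$, and no $h_j\theta$ for such a $\theta\ne F$.
\end{enumerate}

\begin{lemma}\label{lem:ant}
Let $\Ga$ consist of permitted formulas, and suppose $s\models h_j\Ga$ but $s\not\models\Ga$. The members of $\Ga$ that fail in $s$ are nonclassical; let $l$ be their least index.
\begin{enumerate}
\item[(a)] $l\ge j$, $s\subseteq U\cup C$, and $s$ meets $A_1,\dots,A_l$.
\item[(b)] $s\setminus A_l\models\Ga$.
\item[(c)] If $s$ meets $C$, then $s$ is critical and every nonclassical member of $\Ga$ is $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\theta\in\Ga$ fail in $s$. By (3), its index is at least $j$, and either $s\subseteq U$, or $\theta=F$ and $s\subseteq U\cup C$. By (2), $s\setminus A_i\models\theta$ for all $i\le l$, so $s$ meets each such $A_i$. This gives (a) and, with downward closure, (b). If $s$ meets $C$, only $F$ can fail. Then $l=m$ and $s$ is critical, and (c) follows from (4).
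\end{proof}

Call a sequent $\Ga\seq\De$ of permitted formulas \emph{critical} if, for some critical team $s$, each member of $\Ga$ is $F$ or a classical formula true in $s$, and the following holds:
\begin{itemize}
\item[-] under the split reading, $\De=\theta,\Lam$, where $\theta\ne F$ is nonclassical and each member of $\Lam$ is false at every valuation in $s$;
\item[-] under the inquisitive reading, $F\notin\De$ and no member of $\De$ is true in $s$.
\end{itemize}
The definition does not mention $j$. Under both readings \eqref{eq:Dm} is critical. A valid critical sequent has $F$ in its antecedent, since otherwise $s$ would refute it.

\begin{lemma}\label{lem:crit}
Under the split reading, let $S$ be a valid sequent of permitted formulas, and let $2\le j\le m$. Then $h_jS$ is invalid iff $S$ is critical.
\end{lemma}
\begin{proof}
If $S$ is critical, the team in the definition refutes $h_jS$ by (4).

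Conversely, write $S$ as $\Ga\seq\De',\Lam$, where all members of $\De'$ are nonclassical, and let $s$ refute $h_jS$. Delete from $s$ the valuations that satisfy a member of $\Lam$. The remaining team still refutes $h_jS$, since the deleted valuations could be covered by $\Lam$. So assume that all of $\Lam$ is false throughout $s$.

By (3), $s\not\models\bigvee\De'$. As $S$ is valid, $s\not\models\Ga$. Take $l$ as in Lemma \ref{lem:ant}. Then $s\setminus A_l\models\bigvee\De'$. Since $s\setminus A_l$ meets $A_1$, the multiset $\De'$ is nonempty. Since $s\models h_jF$, it does not contain $F$.

Choose a resolution of $\De'$ whose disjunction holds in $s\setminus A_l$. Its members have the form $p_i$ or $q\vee p_i$. Suppose it has at least two members. We can arrange that two different subscripts occur. Indeed, if all subscripts agree, one member is entailed by all the others and covers $s\setminus A_l$ alone. Another member can then be replaced by a resolution with a different subscript, as every index is at least $2$. But two members with different subscripts together cover $U$, and in particular $A_l$. So $s\models\bigvee\De'$, a contradiction.

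Thus $\De'$ is a single formula $\theta\ne F$. It holds in $s\setminus A_l$, which meets $A_1,\dots,A_{l-1}$. By (1) its index is at least $l\ge j$, so $\gamma\models h_j\theta$. Since $s\not\models h_j\theta$, the team $s$ is not contained in $U$, and so meets $C$. By Lemma \ref{lem:ant}(c), $S$ is critical.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nogo}]
Suppose that \eqref{eq:Dm} has a derivation consisting of permitted formulas. All its sequents are valid, and some inference in it has a critical conclusion and no critical premise. Let this inference be the instance of a schema given by the assignment $\sigma$.

Say that $j$ is \emph{inspected} if $P_j$ or $E_j$ is the value of a compound subterm of the schema. Each connective occurrence in the schema accounts for at most one inspected $j$. Let $j\in\{2,\dots,m\}$ be uninspected, and put $\sigma_j=h_j\circ\sigma$. By induction on subterms $\tau$ of the schema, $\sigma_j(\tau)=h_j(\sigma(\tau))$. So $\sigma_j$ produces the $h_j$-images of the premises and the conclusion.

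The assignment $\sigma_j$ also meets the side conditions. The map $h_j$ fixes classical formulas and keeps nonclassical ones nonclassical. The only variables it can add to a formula are $q,p_1,\dots,p_m$. None of these is an eigenvariable, since the conclusion contains $F$.

\emph{The split reading.} As $m-1>k$, an uninspected $j$ exists. By Lemma \ref{lem:crit}, the instance given by $\sigma_j$ has valid premises and an invalid conclusion. This contradicts soundness.

\emph{The inquisitive reading.} For a premise $\Ga\seq\De$, let $R$ be the set of valuations in $U$ satisfying the classical members of $\Ga$. Let $\delta\in\De$ be a classical formula that is the value of a term of this premise. Say that $\delta$ \emph{excludes} $j$ if $R\setminus A_j\models\delta$ but $R\not\models\delta$. The sets $A_j$ are disjoint, so by flatness $\delta$ excludes at most one $j$. Every term contains a symbol other than a connective, so at most $k$ values of $j$ are inspected or excluded in total. Fix another $j\in\{2,\dots,m\}$.

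Modify $\sigma_j$ by adding, to the value of each succedent context metavariable, the formula $(\delta\vee a_j)\land\gamma$ for each of its classical members $\delta$. The side conditions still hold. The new conclusion is refuted by the critical team of the old one, by (4) and because the added formulas entail $\gamma$. It remains to show that the new premises are valid.

Suppose that $s$ refutes the new version of the premise $\Ga\seq\De$. Then $s$ is nonempty and satisfies no member of $\De$, so $s\not\models\Ga$ and Lemma \ref{lem:ant} applies. Also $F\notin\De$, because $s\models h_jF$. If $s$ met $C$, the premise would be critical. Hence $s\subseteq U$, and so $s\subseteq R$.

The team $s$ meets $A_1,\dots,A_j$. A member of $\Ga$ with index below $j$ would therefore fail in $s$, contrary to Lemma \ref{lem:ant}(a). So (2) gives $R\setminus A_j\models\Ga$. This team is nonempty, and hence satisfies some $\delta\in\De$. There are three cases.
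\begin{itemize}
\item[-] If $\delta$ is nonclassical, its index is at least $j$ by (1). Then $\gamma\models h_j\delta$, so $s\models h_j\delta$.
\item[-] If $\delta$ is classical and belongs to a context, then $s\models(\delta\vee a_j)\land\gamma$.
\item[-] If $\delta$ is classical and is the value of a term, then $R\models\delta$, as $j$ is not excluded. So $s\models\delta$.
\end{itemize}
In each case $s$ satisfies a member of the new succedent, a contradiction.
\end{proof}

The theorem holds for calculi over $\PLV$ as well as over $\Inq$. The proof also applies to inquisitive logic without $\vee$, under the inquisitive reading. There one takes the $\vvee$-free formulas as classical and writes $\neg q\to\theta$ for the equivalent $q\vee\theta$. All that was used about classical formulas is that they are flat, are closed under subformulas, and express every Boolean function.

\section{Interpolation}\label{sec:int}

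An occurrence of a variable is \emph{positive} if it lies within an even number of negations and antecedents of implications, and \emph{negative} otherwise. A \emph{signature} is a pair $X=(X^+,X^-)$ of sets of variables, and $\overline X=(X^-,X^+)$. Inclusion and intersection are taken componentwise. Let $\sig(\phi)$ be the pair of the sets of variables occurring positively and negatively in $\phi$, and let $\sig(\Ga\seq\De)=\sig(\bigwedge\Ga\to\bigvee\De)$. By induction, $\sig(\alpha)\subseteq\sig(\phi)$ for $\alpha\in\RRR(\phi)$.

Throughout this section $S_i$ is $\Ga_i\seq\De_i$, and validity refers to the split reading. By completeness, ``valid'' may be replaced by ``derivable in $\GS^-$'' and, for $\PLV$, by ``derivable in $\GT$ without cut''. As in \cite{aiy}, an \emph{interpolant} of the partition $\Ga_1;\Ga_2\seq\De_1;\De_2$ is a formula $\theta$ such that $\Ga_1\seq\De_1,\theta$ and $\Ga_2,\theta\seq\De_2$ are valid and $\sig(\theta)\subseteq\overline{\sig(S_1)}\cap\sig(S_2)$.

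We start from the well-known uniform Lyndon interpolation property of classical logic (see \cite{kurahashi} for the notion).

\begin{lemma}\label{lem:cl}
For classical $\beta$ and a signature $X$, there are classical formulas $\forall_X\beta\models\beta\models\exists_X\beta$ with signatures contained in $X\cap\sig(\beta)$ such that, for classical $\alpha$ with $\sig(\alpha)\subseteq X$, $\alpha\models\beta$ implies $\alpha\models\forall_X\beta$, and $\beta\models\alpha$ implies $\exists_X\beta\models\alpha$.
\end{lemma}
\begin{proof}
Let $\forall_X\beta$ be the disjunction of all consistent conjunctions of distinct literals that entail $\beta$ and have signature within $X\cap\sig(\beta)$. If $\alpha\models\beta$, put $\alpha$ in disjunctive normal form without changing polarities. A consistent disjunct still entails $\beta$ after we delete the literals whose polarity does not occur in $\beta$, by monotonicity. Hence $\alpha\models\forall_X\beta$. Put $\exists_X\beta=\neg\forall_{\overline X}\neg\beta$.
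\end{proof}

\begin{theorem}[Uniform sequent interpolation]\label{thm:int}
Let $X$ be a signature.
\begin{enumerate}
\item[(i)] For every $S_2$ there is a $\theta\in\PLV$, classical if $\De_2$ is, such that $\sig(\theta)\subseteq X\cap\sig(S_2)$, the sequent $\Ga_2,\theta\seq\De_2$ is valid, and for every $S_1$ with $\overline{\sig(S_1)}\subseteq X$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\Ga_1\seq\De_1,\theta$ is valid;
\item[(b)] $\Ga_1\seq\De_1,\eta$ and $\Ga_2,\eta\seq\De_2$ are valid for some formula $\eta$;
\item[(c)] $\forall\Xi_1\in\RRR(\Ga_1)\ \exists\Lam_1\in\RRR(\De_1)\ \forall\Xi_2\in\RRR(\Ga_2)\ \exists\Lam_2\in\RRR(\De_2)$: $\Xi_1,\Xi_2\seq\Lam_1,\Lam_2$ is valid.
\end{enumerate}
\item[(ii)] For every $S_1$ with $\De_1$ classical there is a $\theta\in\PLV$ such that $\sig(\theta)\subseteq X\cap\overline{\sig(S_1)}$, the sequent $\Ga_1\seq\De_1,\theta$ is valid, and $\Ga_2,\theta\seq\De_2$ is valid whenever $\sig(S_2)\subseteq X$ and $\Ga_1,\Ga_2\seq\De_1,\De_2$ is valid.
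\end{enumerate}
\end{theorem}
\begin{proof}
We use Theorem \ref{thm:res} throughout.

(i) For $f:\RRR(\Ga_2)\to\RRR(\De_2)$ put
\[
\beta_f=\bigwedge_{\Xi\in\RRR(\Ga_2)}\Big(\neg\bigwedge\Xi\vee\bigvee f(\Xi)\Big),\qquad\text{and let}\qquad\theta=\bigvvee_f\forall_X\beta_f .
\]
The signature condition holds, and there is only one $f$ if $\De_2$ is classical. Each $\Xi,\forall_X\beta_f\seq f(\Xi)$ is valid, and hence so is $\Ga_2,\theta\seq\De_2$. In particular (a) implies (b).

Assume (b). Given $\Xi_1$, choose $\Lam_1$ and $\alpha\in\RRR(\eta)$ with $\Xi_1\seq\Lam_1,\alpha$ valid. Given $\Xi_2$, choose $\Lam_2$ with $\Xi_2,\alpha\seq\Lam_2$ valid. A classical cut yields (c).

Assume (c). Given $\Xi_1$, take $\Lam_1$ and the function $f:\Xi_2\mapsto\Lam_2$ that (c) provides. The formula $\bigwedge\Xi_1\land\neg\bigvee\Lam_1$ entails $\beta_f$ and has signature within $X$, so it entails $\forall_X\beta_f$. Thus $\Xi_1\seq\Lam_1,\forall_X\beta_f$ is valid, which proves (a).

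(ii) For $\Xi_1\in\RRR(\Ga_1)$ let $\beta_{\Xi_1}=\bigwedge\Xi_1\land\neg\bigvee\De_1$, and put $\theta=\bigvvee_{\Xi_1}\exists_X\beta_{\Xi_1}$. The first two properties are immediate. For the third, given $\Xi_1$ and $\Xi_2$, choose $\Lam_2$ with $\Xi_1,\Xi_2\seq\De_1,\Lam_2$ valid. Then $\beta_{\Xi_1}$ entails $\neg\bigwedge\Xi_2\vee\bigvee\Lam_2$, whose signature is within $X$. Hence $\Xi_2,\exists_X\beta_{\Xi_1}\seq\Lam_2$ is valid.
\end{proof}

\begin{corollary}\label{cor:int}
A partition $\Ga_1;\Ga_2\seq\De_1;\De_2$ has an interpolant iff condition (c) holds. In particular, a partition of a valid sequent has one if $\De_1$ or $\Ga_2$ is classical. Both $\PLV$ and $\Inq$ have uniform Lyndon interpolation.
\end{corollary}
\begin{proof}
For the first claim take $X=\overline{\sig(S_1)}$. If $\De_1$ or $\Ga_2$ is classical, one of the two middle quantifiers in (c) is trivial, and (c) is equivalent to validity. For the last claim take $\De_1$ and $\Ga_2$ empty.
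\end{proof}

So an interpolant exists exactly when the resolution of $\De_1$ can be chosen before that of $\Ga_2$ is known. This explains the example in \cite{aiy} of a valid partition with no interpolant. Theorem \ref{thm:int} establishes the uniform sequent interpolation property anticipated there, although by means of resolutions and not by the recursion in the style of Pitts \cite{pitts} that the authors suggest.

\section{Variant System with Dependence Atoms}\label{sec:dep}

Add nonclassical atoms $\dep{\vec p;q}$, true in a team iff any two of its valuations that agree on $\vec p$ agree on $q$. Give $\dep{;q}$ the resolutions and the rules of $q\vvee\neg q$. Writing $d$ for $\dep{\vec p;q}$, add
\[
\rl{\Ga,\ z\vee(\neg p\vee\neg x),\ z\vee(p\vee\neg y),\ x\vee d,\ y\vee d\seq\De}{\Ga,\ z\vee\dep{p,\vec p;q}\seq\De}{\Lr=}
\]
\[
\rl{\Ga\seq z\land(p\land\neg x),\ z\land(\neg p\land\neg y),\ x\land d,\ y\land d,\ \De}{\Ga\seq z\land\dep{p,\vec p;q},\ \De}{\Rr=}
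\]
with the usual conventions on $x,y,z$. We count $d$ as a subformula of $\dep{p,\vec p;q}$.

\begin{proposition}
The extended calculus is sound, is complete without cut, and satisfies Theorem \ref{thm:sub}.
\end{proposition}
\begin{proof}
A team satisfies $\dep{p,\vec p;q}$ iff both its $p$-part and its $\neg p$-part satisfy $d$. So Proposition \ref{prop:nf} and Theorem \ref{thm:res} persist if we take the resolutions of this atom to be the formulas $\rho=(p\land\alpha)\vee(\neg p\land\beta)$ with $\alpha,\beta\in\RRR(d)$. Classically,
\begin{align*}
z\vee\rho&\ \equiv\ \exists x\,\exists y\,\big[(z\vee\neg p\vee\neg x)\land(z\vee p\vee\neg y)\land(x\vee\alpha)\land(y\vee\beta)\big],\\
z\land\rho&\ \equiv\ \forall x\,\forall y\,\big[(z\land p\land\neg x)\vee(z\land\neg p\land\neg y)\vee(x\land\alpha)\vee(y\land\beta)\big].
\end{align*}
Hence Lemma \ref{lem:inv} extends to $\Lr=$ and $\Rr=$. Both rules decrease weight, so in the completeness proof they are treated like the rules for $\land$. They introduce only guarded copies of $d$ and combinations of at most three literals.
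\end{proof}

In particular, propositional dependence logic has a cutfree calculus without labels or witnesses in which the atoms have rules of their own. This answers a question in \cite[Section 10]{aiy}.

\section{Concluding Remarks}\label{sec:concl}

Theorems \ref{thm:complete}, \ref{thm:sub} and \ref{thm:nogo} show how close a shallow calculus for $\PLV$ or $\Inq$ can come to the subformula property. Subformulas and classical formulas do not suffice, even with cut. Once a subformula may carry one variable as a guard, they suffice without cut.

Some questions remain. Our proof of cut elimination is effective but semantic, and we have not given local cut reductions. We do not know whether eigenvariables can be avoided if arbitrary classical guards are allowed, or whether the witnesses in the implication rules can be avoided by shallow means. Finally, a guard names a part of the current team, whereas modalities and quantifiers pass to a different team. Whether modal and first-order team logics have shallow calculi with a comparable subformula property is left open.

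\end{document}
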